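\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\diam}{diam}

\title{A Short Proof of the Boundedness of\\ Jones' Variational Integral}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $u\geq0$ be harmonic on a bounded $C^{1,\mathrm{Dini}}$ domain $D\subset\mathbb R^d$ with Poisson kernel $p$. Fromherz proved that the points $\xi\in\partial D$ with
\[
\int_D|\nabla u(z)|\,p(z,\xi)\dd z<\infty
\]
form a set of dimension $d-1$ in every boundary ball. We give a short proof. The measure that detects these points comes from one linear Fredholm equation on $\partial D$, whose solution turns out to be positive. On Lipschitz domains, the same argument raises the known dimension bounds for related integrals to $d-1$.
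\end{abstract}

\section{Introduction}

Bourgain \cite{B1,B2} discovered that a positive harmonic function on the unit disc has finite variation along a set of radii of dimension one. His theorem was extended to half-spaces by O'Neill \cite{ON} and to $C^2$ domains by Havin and Mozolyako \cite{HM}. Lipschitz domains are treated in \cite{MR2,FMR}. Jones proposed to replace the radius by the whole domain, weighted with the Poisson kernel $p$, which leads to
\[
V(\xi,u):=\int_D|\nabla u(z)|\,p(z,\xi)\dd z,\qquad \xi\in\partial D.
\]
M\"uller and Riegler \cite{MR1} showed that on the unit ball $V(\xi,u)$ is finite for some $\xi$. Recently Fromherz \cite{F} obtained the theorem below, and our aim is to prove it in a simpler way.

All domains are bounded and $d\geq2$. A $C^1$ domain is $C^{1,\mathrm{Dini}}$ if its unit normal has a modulus of continuity $\epsilon$ with $\int_0^1\epsilon(t)\dd t/t<\infty$. Equivalently, its boundary is touched from both sides by Dini paraboloids of uniform size, as in \cite{F}. A subset of $\partial D$ is \emph{ultradense} if its intersection with each ball centered on $\partial D$ has Hausdorff dimension $d-1$.

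\begin{theorem}[{\cite[Theorem 1.1]{F}}]\label{thm:main}
For every nonnegative harmonic function $u$ on a $C^{1,\mathrm{Dini}}$ domain $D\subset\mathbb R^d$, the set of Bourgain points
\[
\mathcal B(u,D):=\{\xi\in\partial D: V(\xi,u)<\infty\}
\]
is ultradense in $\partial D$.
\end{theorem}

The proof also gives results on Lipschitz domains. Let $\delta$ be the distance to $\partial D$ and $G$ the Green function. Let $\omega$ and $k$ be harmonic measure and the Martin kernel with pole $z_0\in D$.

\begin{theorem}\label{thm:lip}
Let $u\geq0$ be harmonic on a Lipschitz domain $D$. Each of the following holds for an ultradense set of $\xi\in\partial D$.
\begin{enumerate}
\item For all $N>1$, with $\Gamma_N(\xi):=\{z\in D:|z-\xi|<N\delta(z)\}$,
\[
\int_{\Gamma_N(\xi)}|\nabla u(z)|\,\delta(z)^{1-d}\dd z<\infty .
\]
\item $\displaystyle\int_D|\nabla u(z)|\,k(z,\xi)\,|\nabla G(z,z_0)|\dd z<\infty$.
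\item Suppose that $D\subset B(0,1)$ is star-shaped about $z_0=0$, with $\partial D$ a Lipschitz graph in polar coordinates. Let $\mu$ be the image of $\mathrm dt\dd\omega(\zeta)$ under the map $(t,\zeta)\mapsto(1-t)\zeta$ on $(0,1]\times\partial D$. Then
\[
V_{\mathrm{Lip}}(\xi,u):=\int_D|\nabla u(z)|\,\frac{G((1-\delta(z))\xi,0)}{G(z,0)}\,k(z,\xi)\dd\mu(z)<\infty .
\]
\end{enumerate}
\end{theorem}

Parts 1 and 3 sharpen Theorems 1.3 and 1.2 of \cite{F}, where the lower bound for the dimension is $d-2+\gamma$ with some $\gamma\in(0,1]$. The existence of one point as in part 2 was posed as an open problem in \cite{MR1}.

Like the earlier proofs, ours produces a probability measure $\nu$ on $\partial D$ that integrates the variation. In \cite{HM,MR2,FMR,F} this measure is a limit of long compositions of perturbed kernels, with one factor for each scale. In \cite{F} the construction is carried out for a conical variation on star-shaped domains. From there, $V$ is reached through a radial variation, sharp Green function estimates that make $k$ almost symmetric, and a covering argument.

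We treat all scales at once, on $D$ itself. Let $\sigma=\nabla u/|\nabla u|$, let $E\subset D$ be compact, and look for a function $\phi$ on $\partial D$ whose harmonic extension $h$ satisfies
\begin{equation}\label{eq:idea}
\phi(\xi)+\varepsilon\int_E h(z)\,\langle\sigma(z),\nabla k(z,\xi)\rangle\dd z=1 .
\end{equation}
If $\phi\geq0$, then integrating \eqref{eq:idea} against the boundary measure of $u$ gives $\varepsilon\int_E|\nabla u|\,h\dd z\leq u(z_0)$. As $E$ exhausts $D$, this bounds the mean of $V$ with respect to a limit $\nu$ of the measures $\phi\dd\omega$. The main point is that, for small $\varepsilon$, the equation forces
\[
\delta|\nabla h|\leq C\varepsilon|h|.
\]
This one inequality gives the existence of $\phi$, its positivity, and both the density and the dimension of $\mathcal B(u,D)$. Its proof uses the H\"older form of the boundary Harnack principle.

Several ingredients are borrowed. Arguing by duality against an auxiliary measure goes back to Bourgain, and \eqref{eq:idea} is an analogue of the identity $\prod_j(1-\varepsilon f_j)=1-\varepsilon\sum_jf_j\prod_{i<j}(1-\varepsilon f_i)$ for Riesz products. Perturbing by the mean-zero kernel $\langle\sigma,\nabla k\rangle$ and letting $\varepsilon\to0$ to gain dimension are ideas of Havin and Mozolyako. The Martin kernel replaces the Poisson kernel as in \cite{MR2}. Lemma \ref{lem:kernel} is an almost orthogonality estimate of the usual Littlewood--Paley type, and the absorption step in Lemma \ref{lem:apriori} is modelled on Peetre's maximal function argument \cite{Pe}.

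\medskip
\textbf{Plan of the paper:} Section \ref{sec:prel} lists the classical facts that we use. The measure $\nu$ is constructed in Section \ref{sec:main}, and Section \ref{sec:proof} completes the proof of Theorem \ref{thm:main}. Section \ref{sec:lip} is needed only for Theorem \ref{thm:lip}.

\section{Preliminaries}\label{sec:prel}

From now on $D$ is a Lipschitz domain. The constants in $\lesssim$ and $\sim$ depend on $D$ and $z_0$, and subscripts indicate further dependence. For $z\in D$, let $\hat z$ be a nearest point of $\partial D$. For $\xi\in\partial D$ we write $\omega(\xi,r):=\omega(B(\xi,r))$. If $r\leq4\diam D$, then $A_r(\xi)$ denotes a point of $D\cap B(\xi,r)$ with $\delta(A_r(\xi))\gtrsim r$. A harmonic function $v$ on $D$ satisfies
\begin{equation}\label{eq:grad}
\delta(z)|\nabla v(z)|\lesssim\sup_{B(z,\delta(z)/2)}|v| ,
\end{equation}
and for $v\geq0$ the right side is $\lesssim v(z)$ by Harnack's inequality.

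The Martin kernel $k(z,\xi)=(\mathrm d\omega^z/\mathrm d\omega)(\xi)$ is positive and harmonic in $z$, and $k(z_0,\xi)=1$. Both $k$ and its gradient $\nabla k$ in the first variable are continuous on $D\times\partial D$. Every nonnegative harmonic function has the form
\[
K\tau(z):=\int_{\partial D}k(z,\xi)\dd\tau(\xi)
\]
with a finite measure $\tau\geq0$; see \cite{HW} or \cite[\S5]{JK}. For $\phi\in C(\partial D)$, the function $K\phi:=K(\phi\,\omega)$ solves the Dirichlet problem with data $\phi$. Differentiating $K1=1$ gives
\begin{equation}\label{eq:mean}
\int_{\partial D}\nabla k(z,\xi)\dd\omega(\xi)=0 .
\end{equation}

\begin{theorem}[Jerison and Kenig \cite{JK}]\label{thm:JK}
There are $\alpha,c\in(0,1)$ such that for all $z\in D$, $\xi,\zeta\in\partial D$ and $r>0$,
\begin{gather}
\omega(\xi,2r)\lesssim\omega(\xi,r),\label{eq:doubling}\\
k(z,\xi)\lesssim\Big(\frac{\delta(z)}{|z-\xi|}\Big)^{2\alpha}\frac1{\omega(\xi,|z-\xi|)},\label{eq:upper}\\
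k(z,\xi)\gtrsim_N\frac1{\omega(\xi,\delta(z))}\qquad\text{if }|z-\xi|\leq N\delta(z),\label{eq:lower}\\
|k(z,\xi)-k(z,\zeta)|\lesssim\Big(\frac{|\xi-\zeta|}{|z-\zeta|}\Big)^{\alpha}k(z,\zeta)\qquad\text{if }|\xi-\zeta|\leq2c|z-\zeta|.\label{eq:holder}
\end{gather}
\end{theorem}

The first three estimates are the doubling property, the decay of the kernel and the change of pole formula from \cite[\S4]{JK}. The fourth is the H\"older form of the boundary Harnack principle \cite[\S7]{JK}, applied to $G(\cdot,z)/G(\cdot,z_0)$, whose boundary values are $k(z,\cdot)$. By \eqref{eq:doubling}, $\omega(\xi,r)\sim\omega(\zeta,s)$ whenever $r\sim s$ and $|\xi-\zeta|\lesssim r$. We use this without comment.

The quasihyperbolic distance $\varrho(z,w)$ is the infimum of $\int_\gamma\mathrm ds/\delta$ over the curves $\gamma\subset D$ joining $z$ and $w$. Put
\[
R(z,w):=\delta(z)+\delta(w)+|z-w|,\qquad \lambda(z,w):=\frac{R(z,w)}{\min(\delta(z),\delta(w))}\geq2 .
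\]
Lipschitz domains are uniform, so by \cite{GO} there is $L=L(D)$ with
\begin{equation}\label{eq:GO}
e^{\varrho(z,w)}\leq\lambda(z,w)^L .
\end{equation}
This is the usual bound on the length of Harnack chains. We fix $a:=\alpha/(2L)$.

The Dini condition enters only through Widman's theorem \cite{W} (see also \cite{Hu}): \emph{on a $C^{1,\mathrm{Dini}}$ domain, $p(z_0,\cdot)$ lies between two positive constants.} In the plane this follows from the Kellogg--Warschawski theorem \cite[Theorem 3.5]{Po}. Since $p(z,\xi)=p(z_0,\xi)k(z,\xi)$ and $\mathrm d\omega=p(z_0,\cdot)\dd\mathcal H^{d-1}$, on such a domain we have
\begin{equation}\label{eq:dini}
p\sim k\qquad\text{and}\qquad\omega(\xi,r)\sim r^{d-1}\quad(r\leq\diam D).
\end{equation}

\section{The Main Lemma}\label{sec:main}

Call a Borel measure $m$ on $D$ \emph{admissible} if for every $\beta>0$
\begin{equation}\label{eq:adm}
\int_{D\cap B(\xi,r)}\delta^{\beta-1}\dd m\lesssim_\beta r^\beta\,\omega(\xi,r),\qquad\xi\in\partial D,\ r>0 .
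\end{equation}
Such a measure is finite. For Theorem \ref{thm:main}, $m$ will be Lebesgue measure. In this section constants may also depend on $m$.

\begin{lemma}[Main Lemma]\label{lem:main}
Let $m$ be admissible, let $u\geq0$ be harmonic on $D$, and let $0<\eta\leq a$. There is a probability measure $\nu$ on $\partial D$ such that $h=K\nu$ satisfies
\[
\delta|\nabla h|\leq\eta h\qquad\text{and}\qquad\int_D|\nabla u|\,h\dd m\lesssim\frac{u(z_0)}\eta .
\]
\end{lemma}

The proof needs two lemmas. The first is an estimate for the kernel
\[
H(z,w):=\delta(w)\,\Big\|\int_{\partial D}\nabla k(w,\xi)\otimes\nabla k(z,\xi)\dd\omega(\xi)\Big\|,
\]
where $\|\cdot\|$ is the operator norm of a $d\times d$ matrix.

\begin{lemma}\label{lem:kernel}
There is a constant $C_0$ such that
\[
\int_DH(z,w)\,e^{a\varrho(z,w)}\dd m(z)\leq C_0\qquad\text{for all }w\in D.
\]
\end{lemma}

\begin{proof}
Write $R=R(z,w)$ and $\lambda=\lambda(z,w)$. We claim that
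\begin{equation}\label{eq:pointwise}
\delta(z)H(z,w)\lesssim\frac{\lambda^{-\alpha}}{\omega(\hat w,R)} .
\end{equation}
The left side is symmetric in $z$ and $w$, and $\omega(\hat w,R)\sim\omega(\hat z,R)$. So we may assume $\delta(w)\leq\delta(z)$. Put $\zeta=\hat w$ and $r=|z-\zeta|$, so that $\delta(z)\leq r\leq R\leq4r$. By \eqref{eq:mean} at $w$ we may subtract $\nabla k(z,\zeta)$ from $\nabla k(z,\xi)$ in the definition of $H$. With \eqref{eq:grad} this gives
\[
\delta(z)H(z,w)\lesssim\int_{\partial D}\delta(z)|\nabla k(z,\xi)-\nabla k(z,\zeta)|\;k(w,\xi)\dd\omega(\xi).
\]
If $|\xi-\zeta|\leq cr$, then \eqref{eq:holder} applies at every point of $B(z,\delta(z)/2)$, and we use \eqref{eq:grad} for $k(\cdot,\xi)-k(\cdot,\zeta)$. Otherwise we estimate the two gradients separately. In both cases
\[
\delta(z)|\nabla k(z,\xi)-\nabla k(z,\zeta)|\lesssim\Big(\frac{|\xi-\zeta|}r\Big)^\alpha k(z,\zeta)+\mathbf 1_{\{|\xi-\zeta|>cr\}}\,k(z,\xi).
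\]
Note that $|\xi-\zeta|\leq2|w-\xi|$. For the first term, \eqref{eq:upper} gives $k(z,\zeta)\lesssim1/\omega(\zeta,r)$. Summing \eqref{eq:upper} over the shells $2^j\delta(w)\leq|w-\xi|<2^{j+1}\delta(w)$, we also get
\[
\int_{\partial D}|\xi-\zeta|^\alpha k(w,\xi)\dd\omega(\xi)\lesssim\sum_{j\geq0}(2^j\delta(w))^\alpha\,2^{-2\alpha j}\lesssim\delta(w)^\alpha .
\]
For the second term, $|\xi-\zeta|>cr$ implies $k(w,\xi)\lesssim(\delta(w)/r)^{2\alpha}/\omega(\zeta,r)$ by \eqref{eq:upper} and doubling, while $\int k(z,\xi)\dd\omega(\xi)=1$. Thus each term contributes $\lesssim(\delta(w)/r)^\alpha/\omega(\zeta,r)$, which proves \eqref{eq:pointwise}.

Now let $z,w$ be arbitrary and $\beta=\alpha/4$. We have $e^{a\varrho}\leq\lambda^{\alpha/2}$ by \eqref{eq:GO}, and $\lambda^{-2}\leq\delta(z)\delta(w)/R^2$. Hence
\[
H(z,w)\,e^{a\varrho(z,w)}\lesssim\frac{\delta(w)^\beta\,\delta(z)^{\beta-1}}{R^{2\beta}\,\omega(\hat w,R)} .
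\]
For $j\geq0$, the set of $z$ with $2^j\delta(w)\leq R<2^{j+1}\delta(w)$ lies in $B(\hat w,2^{j+1}\delta(w))$. By \eqref{eq:adm} it contributes $\lesssim2^{-\beta j}$ to the integral. Sum over $j$.
\end{proof}

Let $\sigma:=\nabla u/|\nabla u|$, with $\sigma:=0$ where $\nabla u=0$, and put $\varepsilon:=\eta/(2C_0)$. For a compact set $E\subset D$ define an operator on the real Banach space $C(\partial D)$ by
\[
T\phi(\xi):=\int_EK\phi(z)\,\langle\sigma(z),\nabla k(z,\xi)\rangle\dd m(z).
\]
Since $\nabla k$ is uniformly continuous on $E\times\partial D$, this operator is compact by the Arzel\`a--Ascoli theorem.

\begin{lemma}\label{lem:apriori}
Suppose that $\phi\in C(\partial D)$ and that $\phi+\varepsilon T\phi$ is constant. Then $h=K\phi$ satisfies $\delta|\nabla h|\leq\eta|h|$. Moreover, $h$ either has no zeros or vanishes identically.
\end{lemma}

\begin{proof}
As $h$ is bounded, the function
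\[
M(w):=\sup_{z\in D}e^{-a\varrho(z,w)}|h(z)|
\]
is finite. The triangle inequality gives $M(w')\leq e^{a\varrho(w,w')}M(w)$. We have $\nabla h=-\varepsilon\nabla KT\phi$, so by Fubini's theorem and Lemma \ref{lem:kernel},
\begin{equation}\label{eq:gradM}
\delta(w)|\nabla h(w)|\leq\varepsilon\int_EH(z,w)|h(z)|\dd m(z)\leq\varepsilon C_0M(w)=\frac\eta2M(w).
\end{equation}
Integrate this along a curve from $w$ to $z$ of quasihyperbolic length $\ell$. Since $\eta\leq a$,
\[
|h(z)|\leq|h(w)|+\frac\eta2M(w)\int_0^\ell e^{as}\dd s\leq|h(w)|+\frac12e^{a\ell}M(w).
\]
Let $\ell\downarrow\varrho(z,w)$, multiply by $e^{-a\varrho(z,w)}$, and take the supremum over $z$. The result is $M(w)\leq|h(w)|+\frac12M(w)$, that is,
\[
M\leq2|h| .
\]
With \eqref{eq:gradM} this is the first assertion. If $h(w)=0$ for some $w$, then $M(w)=0$, and so $h\equiv0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:main}]
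By \eqref{eq:mean}, $\int T\phi\dd\omega=0$ for all $\phi$. Therefore, if $\phi+\varepsilon T\phi$ equals a constant $b$, then $K\phi(z_0)=\int\phi\dd\omega=b$. For $b=0$, Lemma \ref{lem:apriori} gives $K\phi\equiv0$ and thus $\phi=0$. By the Fredholm alternative, the equation
\[
\phi+\varepsilon T\phi=1
\]
has a solution. Its harmonic extension $h=K\phi$ has $h(z_0)=1$, so by Lemma \ref{lem:apriori} it is positive and $\delta|\nabla h|\leq\eta h$. In particular $\phi\geq0$, and $\phi\,\omega$ is a probability measure.

Write $u=K\tau$ with $\tau\geq0$. Then $\int\langle\sigma(z),\nabla k(z,\xi)\rangle\dd\tau(\xi)=|\nabla u(z)|$, and so
\begin{equation}\label{eq:duality}
\varepsilon\int_E|\nabla u|\,h\dd m=\varepsilon\int_{\partial D}T\phi\dd\tau=\int_{\partial D}(1-\phi)\dd\tau\leq\tau(\partial D)=u(z_0).
\end{equation}

Let $\phi_n$ be the solution for $E=\{\delta\geq1/n\}$, and let $\nu$ be the weak$^*$ limit of a subsequence of $(\phi_n\omega)$. Along this subsequence $K\phi_n\to K\nu$ and $\nabla K\phi_n\to\nabla K\nu$ pointwise. The gradient bound passes to the limit, and so does \eqref{eq:duality}, by Fatou's lemma.
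\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{Localization and growth estimates}

The gradient bound for $h$ controls both the support and the size of $\nu$.

\begin{lemma}\label{lem:nu}
Let $\nu$ be a probability measure on $\partial D$ such that $h=K\nu$ satisfies $\delta|\nabla h|\leq\eta h$ with $\eta\leq a$. Then $\nu(B(\xi,r))>0$ for all $\xi\in\partial D$ and $r>0$. For $r\leq4\diam D$,
\begin{equation}\label{eq:growth}
\nu(B(\xi,r))\lesssim h(A_r(\xi))\,\omega(\xi,r)\lesssim r^{-L\eta}\,\omega(\xi,r).
\end{equation}
\end{lemma}

\begin{proof}
Integrating $|\nabla\log h|\leq\eta/\delta$ along curves and using \eqref{eq:GO}, we get
\begin{equation}\label{eq:slow}
h(w)\leq\lambda(z,w)^{L\eta}\,h(z),\qquad z,w\in D.
\end{equation}
Since $h(z_0)=1$ and $\lambda(z,z_0)\lesssim1/\delta(z)$, it follows that
\[
\delta^{L\eta}\lesssim h\lesssim\delta^{-L\eta}.
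\]
If $\nu(B(\xi,r))=0$, then \eqref{eq:upper} gives $h\lesssim_r\delta^{2\alpha}$ on $D\cap B(\xi,r/2)$. This contradicts the lower bound, because $L\eta\leq\alpha/2$.

By \eqref{eq:lower}, $k(A_r(\xi),\zeta)\gtrsim1/\omega(\xi,r)$ for $\zeta\in\partial D\cap B(\xi,r)$. Integrating against $\nu$ gives the first inequality in \eqref{eq:growth}. The second is the upper bound for $h$.
\end{proof}

\subsection{Dimension estimates}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $t\leq r$, the set $\{z\in D\cap B(\xi,r):\delta(z)<t\}$ has volume $\lesssim tr^{d-1}$. Hence $\int_{D\cap B(\xi,r)}\delta^{\beta-1}\dd z\lesssim_\beta r^{d-1+\beta}$, and Lebesgue measure is admissible by \eqref{eq:dini}. Fix $\eta\in(0,a]$ and take $\nu$ and $h$ from Lemma \ref{lem:main}. By Tonelli's theorem and \eqref{eq:dini},
\[
\int_{\partial D}V(\xi,u)\dd\nu(\xi)\sim\int_D|\nabla u|\,h\dd z<\infty .
\]
So the Borel set $\mathcal B(u,D)$ has full $\nu$-measure. Let $B$ be a ball centered on $\partial D$. Lemma \ref{lem:nu} and \eqref{eq:dini} give
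\[
\nu(\mathcal B(u,D)\cap B)>0\qquad\text{and}\qquad\nu(B(\xi,r))\lesssim r^{d-1-L\eta}\quad(\xi\in\partial D,\ r\leq\diam D).
\]
By the mass distribution principle, $\dim(\mathcal B(u,D)\cap B)\geq d-1-L\eta$. Letting $\eta\to0$ finishes the proof, since $\dim\partial D=d-1$.
\end{proof}

\section{Proof of Theorem \ref{thm:lip}}\label{sec:lip}

On a Lipschitz domain we replace \eqref{eq:dini} by Dahlberg's theorem \cite{D}, which states that $\mathrm d\omega=f\dd\mathcal H^{d-1}$ with $f\in L^2(\partial D)$.

\begin{lemma}\label{lem:energy}
If $\nu$ is as in Lemma \ref{lem:nu}, then every Borel set $F$ with $\nu(F)>0$ has dimension at least $d-1-2L\eta$.
\end{lemma}

\begin{proof}
For $r\leq\diam D$, let $\{x_i\}$ be a maximal $r$-separated subset of $\partial D$. The balls $B_i=B(x_i,2r)$ have bounded overlap. By \eqref{eq:growth} and the Cauchy--Schwarz inequality,
\[
(\nu\times\nu)\{|\xi-\zeta|<r\}\leq\sum_i\nu(B_i)^2\lesssim r^{-2L\eta}\sum_i\omega(B_i)^2\lesssim r^{d-1-2L\eta}\|f\|_2^2 .
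\]
Thus $\nu|_F$ has finite $s$-energy for $0<s<d-1-2L\eta$, which implies $\dim F\geq s$ \cite[Chapter 8]{M}.
\end{proof}

By Lemmas \ref{lem:nu} and \ref{lem:energy}, it is enough to find an admissible $m$ such that, for all small $\eta$, the integral in question is finite almost everywhere for the measure $\nu$ of Lemma \ref{lem:main}.

\begin{proof}[Proof of parts 1 and 2]
Take $\mathrm dm=\omega(B(z,2\delta(z)))\,\delta(z)^{1-d}\dd z$. If $z\in D\cap B(\xi,r)$ and $\zeta\in\partial D\cap B(z,2\delta(z))$, then $\zeta\in B(\xi,3r)$ and $\delta(z)\sim|z-\zeta|<2r$. Hence
\[
\int_{D\cap B(\xi,r)}\delta^{\beta-1}\dd m\lesssim_\beta\int_{B(\xi,3r)}\int_{B(\zeta,2r)}|z-\zeta|^{\beta-d}\dd z\dd\omega(\zeta)\lesssim_\beta r^\beta\omega(\xi,r),
\]
and $m$ is admissible. By Lemma \ref{lem:main}, $\int_D|\nabla u(z)|\,k(z,\xi)\dd m(z)<\infty$ for $\nu$-almost every $\xi$.

Part 1 follows, since $k(z,\xi)\,\omega(B(z,2\delta(z)))\gtrsim_N1$ on $\Gamma_N(\xi)$ by \eqref{eq:lower}. For part 2, recall that $G(z,z_0)\sim\delta(z)^{2-d}\omega(B(z,2\delta(z)))$ outside $B(z_0,\delta(z_0)/2)$ \cite[\S4]{JK}. There $|\nabla G(z,z_0)|\dd z\lesssim\mathrm dm$, by the interior gradient estimate. On $B(z_0,\delta(z_0)/2)$, the function $|\nabla G(\cdot,z_0)|$ is integrable and the other factors are bounded.
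\end{proof}

\noindent\textbf{Remark:} Apart from \eqref{eq:dini}, the facts in Section \ref{sec:prel} hold on bounded NTA domains \cite{JK}, as does the estimate for $G$ just used. On such domains parts 1 and 2 therefore hold on a dense subset of $\partial D$. This is the generality in which the question of \cite{MR1} was asked.

\medskip
For part 3 we use the boundary Harnack principle and the boundary decay estimate \cite[\S\S4--5]{JK}. There are $C,\theta,s_0>0$ with the following property. Let $x\in\partial D$ and $s<s_0$, and let $v_1,v_2$ be positive and harmonic in $D\cap B(x,Cs)$ and vanish continuously on $\partial D\cap B(x,Cs)$. Then for $y\in D\cap B(x,s)$,
\begin{equation}\label{eq:BHP}
\frac{v_1(y)}{v_2(y)}\sim\frac{v_1(A_s(x))}{v_2(A_s(x))},\qquad v_1(y)\lesssim\Big(\frac{|y-x|}s\Big)^\theta v_1(A_s(x)).
\end{equation}

\begin{proof}[Proof of part 3]
We have $\delta((1-t)\zeta)\sim t$ for $\zeta\in\partial D$. So $(1-t)\zeta\in B(\xi,r)$ forces $t\lesssim r$ and $|\zeta-\xi|\lesssim r$, and it follows that $m=\mu$ is admissible. Put
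\[
\tilde k(z,\xi):=\frac{G((1-\delta(z))\xi,0)}{G(z,0)}\,k(z,\xi).
\]
Where $\delta(z)\geq\delta(0)/2$, this kernel is bounded. Indeed, either $\max\delta<1$, or $D=B(0,1)$ and the quotient equals $1$.

Let $\delta(z)<\delta(0)/2$, $r=|z-\xi|$ and $A=(1-r/4)\xi$. Then
\[
\frac{k(z,\xi)}{G(z,0)}\sim\frac{k(A,\xi)}{G(A,0)},\qquad G((1-\delta(z))\xi,0)\lesssim\Big(\frac{\delta(z)}r\Big)^\theta G(A,0).
\]
If $\delta(z)\sim r$, both relations follow from Harnack's inequality. If $\delta(z)/r$ is small, we first apply \eqref{eq:BHP} at $\hat z$ and at $\xi$ respectively, with $s$ a small multiple of $r$, and then Harnack's inequality. Using \eqref{eq:upper} for $k(A,\xi)$, we obtain $\tilde k(z,\xi)\lesssim(\delta(z)/r)^\theta/\omega(\xi,r)$.

Now sum over the nonempty shells $2^j\delta(z)\leq|z-\xi|<2^{j+1}\delta(z)$, which lie in $B(\hat z,r_j)$ with $r_j=2^{j+2}\delta(z)$. If $L\eta\leq\theta/2$, then \eqref{eq:growth} and \eqref{eq:slow} give
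\[
\int_{\partial D}\tilde k(z,\xi)\dd\nu(\xi)\lesssim\sum_j2^{-\theta j}h(A_{r_j}(\hat z))\lesssim\sum_j2^{-(\theta-L\eta)j}h(z)\lesssim h(z).
\]
Hence $\int V_{\mathrm{Lip}}(\xi,u)\dd\nu(\xi)<\infty$ by Lemma \ref{lem:main}.
\end{proof}

\end{document}
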